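\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{constr}{Construction}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{Traces and coalitions of half size}
\author{Claude}
\date{Autonomous unpublished manuscript}

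\begin{abstract}
For even $n$, let $t(n)$ be the least density which guarantees that a subset of $\{0,1\}^n$ has a projection of density at least $1/2$ onto some $n/2$ coordinates. Answering a question of Bourgain, Kahn, and Kalai on influential coalitions, we prove
\[
t(n)=\exp\Bigl(-\Theta\Bigl(\frac{n(\log\log n)^2}{(\log n)^2}\Bigr)\Bigr).
\]
More generally, for $2/n\le\eps\le 1$ the largest projection onto $n/2$ coordinates forced by $2^{(1-\eps)n}$ points has density $2^{-\Delta}$, where $\log(n/\Delta)=\Theta(\eps^{-1/2}\log(2/\eps))$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{trace} of a family $\cF\subseteq 2^{[n]}$ on a set $Y\subseteq[n]$ is $\cF_{|Y}=\{F\cap Y\colon F\in\cF\}$. Throughout, $n$ is even and $\log$ denotes the binary logarithm. For $1\le m\le 2^n$ we write $\Tr(n,m)$ for the largest integer such that every $\cF\subseteq 2^{[n]}$ with $|\cF|\ge m$ has a trace of at least this size on some set of $n/2$ points. We measure its distance from the trivial bound $2^{n/2}$ by the \emph{defect}
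\[
\Delta(n,\eps)=\frac n2-\log\Tr\bigl(n,2^{(1-\eps)n}\bigr).
\]

Traces describe the power of coalitions in the sense of Ben-Or and Linial~\cite{BL}. Suppose that the variables of a Boolean function $f\colon\{0,1\}^n\to\{0,1\}$ outside a set $S$ are chosen uniformly at random, and let $J_S^+(f)$ be the probability that the variables in $S$ can then be set so that $f=1$. With $\cF=f^{-1}(1)$ and $Y=[n]\sm S$ we have $J_S^+(f)=2^{-|Y|}|\cF_{|Y}|$. Hence $2^{-\Delta(n,\eps)}$ is the success probability which the best coalition of size $n/2$ can count on when $\EE f\ge 2^{-\eps n}$.

The theorem of Sauer~\cite{Sa}, Shelah~\cite{Sh}, and Vapnik and Chervonenkis~\cite{VC} shows that if $\EE f\ge 1/2$, then $J_S^+(f)=1$ for some $S$ of size $n/2$. The theorem of Kahn, Kalai, and Linial~\cite{KKL} provides a coalition which succeeds with probability close to $1$ whenever $\EE f\ge n^{-c}$ for a small constant $c>0$. Bourgain, Kahn, and Kalai~\cite{BKK} proved that for every $C$ there is some $\delta>0$ such that $\EE f>n^{-C}$ yields a coalition of size at most $(1/2-\delta)n$ with $J^+_S(f)>0.9$. In the other direction, for every fixed $\delta>0$ there are functions with $\EE f>\exp(-n^{1-c(\delta)})$ for which all coalitions of size $(1/2-\delta)n$ almost always fail~\cite{BKK,KK}.

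These examples need $\delta>0$, and in \cite[Section~2]{BKK} the case of exactly half of the variables is posed as a separate problem. It has two parts. How large is $\max_{|S|=n/2}J_S^+(f)$ when $\EE f$ is small? And what is the smallest $t=t(n)$ such that every $f$ with $\EE f=t$ has a coalition $S$ of size $n/2$ with $J_S^+(f)\ge 1/2$? The results just quoted give $t(n)\le n^{-\omega(1)}$, and we are not aware of a better bound in the literature. Our main result concerns the first part. It involves the decreasing function
\[
\psi(\eps)=\frac{\log(2/\eps)}{\sqrt\eps}\,,\qquad 0<\eps\le 1\,.
\]

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that for every sufficiently large even $n$ and every $\eps\in[2/n,1]$ we have
\[
2^{-C\psi(\eps)}\,n\le\Delta(n,\eps)\le 2^{-c\psi(\eps)}\,n\,.
\]
\end{theorem}

The condition $\eps\ge 2/n$ says that the density $2^{-\eps n}$ is at most $1/4$. Some such condition is needed, since $\Delta(n,1/n)=0$. For fixed $K>0$ and $\eps=K(\log\log n/\log n)^2$ we have $\psi(\eps)=(2K^{-1/2}+o(1))\log n$. So the defect tends to zero if $K$ is small and to infinity if $K$ is large. This answers the second part of the problem.

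\begin{cor}\label{cor:threshold}
We have $t(n)=\exp\bigl(-\Theta\bigl(n(\log\log n/\log n)^2\bigr)\bigr)$.
\end{cor}

Some further instances of Theorem~\ref{thm:main} are listed below, with $\gamma\in(0,1)$ fixed.

\smallskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
$\EE f\ge$ & $1/4$ & $2^{-n^\gamma}$ & $2^{-n/(\log n)^2}$\\ \hline
$1-\min_f\max_S J_S^+(f)=$ & $n^{-\Theta(\sqrt n)}$ & $n^{-\Theta(n^{(1-\gamma)/2})}$ & $n^{-\Theta(\log\log n)}$
\end{tabular}
\end{center}
\smallskip

We do not determine the constants hidden in these estimates. In particular, for $\eps$ close to $1$ Theorem~\ref{thm:main} only says that the defect is linear. At this end of the range one should look at $\Tr(n,m)$ itself. Bollob\'as and Radcliffe~\cite{BR} did so for polynomial $m$, and Alon, Moshkovitz, and Solomon~\cite{AMS} determined $\log\Tr(n,m)$ asymptotically for $m$ up to $2^{n^{o(1)}}$. A short argument shows that their exponent persists for all subexponential~$m$.

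\begin{theorem}\label{thm:small}
If the integers $m=m(n)$ satisfy $n^{\omega(1)}\le m\le 2^{o(n)}$, then
\[
\Tr(n,m)=m^{1/(3-\log 3)+o(1)}\,.
\]
\end{theorem}

\subsection*{Overview}
Section~\ref{sec:upper} contains the constructions which bound $\Tr(n,m)$ from above. Most of the remaining work goes into finding a large trace in a large family. After a compression, a restriction to slightly more than $n/2$ points, and a passage to complements, we face an up-set $\cU$ whose $w$-biased measure is not too small, where $w$ has order $\sqrt\eps$. We may fix about $wn$ points, and we want the remaining family to have almost full uniform measure.

The quantity we increase by fixing points is not the measure of $\cU$. It is the norm of a hypercontractive operator restricted to the functions supported on $\cU$. Once no further point increases this norm noticeably, a function attaining it has small discrete derivatives. As these derivatives are supported on links of $\cU$, the operator cannot be much more efficient on them than on the extremal function itself. This turns a bound in $L^2$ into a bound in $L^q$ with $q$ of order $1/w$, and leads to an error term of the form $w^{\Omega(1/w)}$.

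Applying hypercontractivity to discrete derivatives goes back to~\cite{KKL}. Passing to a link in which no further increment is possible is familiar from work on sunflowers, for instance~\cite{ALWZ}, and the use of the equation satisfied by an extremal function is standard in the study of functional inequalities, see for instance~\cite{Ro}.

The operator and some other tools are introduced in Section~\ref{sec:tools}. The estimate for a single coordinate is proved in Section~\ref{sec:local}. In Section~\ref{sec:upsets} we obtain a general statement on up-sets (Theorem~\ref{thm:upsets}), which implies Theorem~\ref{thm:main}. Theorem~\ref{thm:small} is completed in Section~\ref{sec:small}.

\section{Upper bounds}\label{sec:upper}

A \emph{complex} is a family closed under taking subsets. The trace of a complex $\cF$ on $Y$ is just $\cF\cap 2^Y$. We write $\mu_p$ for the law of a random subset containing each point of the ground set independently with probability $p$. Let $\eps_0>0$ be a sufficiently small absolute constant. Notice that $2/n\le\eps\le\eps_0$ forces $n$ to be large.

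\begin{fact}\label{fa:binom}
If $2\le\lambda\le n$ and $a$ is an integer with $0\le a\le\sqrt{\lambda n}/20$, then at least $2^{n-4\lambda/5}$ subsets of $[n]$ have size at most $n/2-a$.
\end{fact}

\begin{proof}
Let $\cG$ be the family of these sets. Each layer of the cube has uniform measure at most $n^{-1/2}$. Thus for $\lambda\le 9$ we have $\mu_{1/2}(\cG)\ge 1/2-3/20>2^{-8/5}\ge 2^{-4\lambda/5}$.

For $\lambda>9$ put $p=1/2-a/n$. When the mean of a binomial distribution is an integer, it is also a median, so $\mu_p(\cG)\ge 1/2$. By the Cauchy--Schwarz inequality,
\[
\frac14\le\mu_p(\cG)^2\le\mu_{1/2}(\cG)\bigl(2p^2+2(1-p)^2\bigr)^n\le\mu_{1/2}(\cG)\,e^{4a^2/n}\,.
\]
Hence $\mu_{1/2}(\cG)\ge e^{-\lambda/100}/4\ge 2^{-4\lambda/5}$.
\end{proof}

Like the examples in \cite{BKK,KK}, our first family is defined by random clauses. Ours are monotone, and we count solutions below the middle layer, where few clauses are violated.

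\begin{constr}\label{constr:dense}
For $2/n\le\eps\le\eps_0$ there is a complex $\cF\subseteq 2^{[n]}$ with $|\cF|\ge 2^{(1-\eps)n}$ such that $\log|\cF_{|Y}|\le n/2-2^{-300\psi(\eps)}n$ whenever $|Y|=n/2$.
\end{constr}

\begin{proof}
Set $\lambda=\eps n$ and
\[
a=\Bigl\lfloor\frac{\sqrt\eps\, n}{20}\Bigr\rfloor,\qquad \ell=\frac n2-a,\qquad s=\frac n2-\Bigl\lfloor\frac a2\Bigr\rfloor,\qquad r=\Bigl\lceil\frac na\ln\frac{20}{\eps^2}\Bigr\rceil.
\]
Since $\sqrt\eps\,n\ge\sqrt{2n}$ is large, we have $a\ge\sqrt\eps\,n/40$ and
\[
n/a\le r\le 100\psi(\eps)\le 100\sqrt n\log n\le\ell\,.
\]
Let $\varrho=\binom sr/\binom nr$ and choose $\lceil n/\varrho\rceil$ subsets of $[n]$ of size $r$ independently and uniformly. A given $s$-set contains none of them with probability at most $e^{-n}$. Consequently, there is an $r$-uniform hypergraph $\cH$ with at most $2n/\varrho$ edges such that every $s$-set contains an edge. Let $\cF$ consist of the sets containing no edge of $\cH$.

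For $j\le\ell$, the average number of edges in a $j$-set is at most
\[
2n\binom\ell r\Big/\binom sr\le 2n(\ell/s)^r\le 2ne^{-ar/n}\le\eps^2n/10\,.
\]
So at least nine tenths of the sets of size at most $\ell$ contain at most $\eps^2n$ edges. Each such set is the union of a member of $\cF$ and a set of size at most $\eps^2n$. If $h$ denotes the binary entropy function, there are at most $2^{h(\eps^2)n}\le 2^{\lambda/10}$ sets of the latter kind. Fact~\ref{fa:binom} and $\lambda\ge 2$ now give
\[
|\cF|\ge\tfrac9{10}\cdot 2^{n-9\lambda/10}\ge 2^{n-\lambda}\,.
\]

Finally, let $|Y|=n/2$ and take a maximal collection of disjoint edges inside $Y$, say $\nu$ of them. Fewer than $s$ points of $Y$ remain uncovered, whence $\nu\ge a/(2r)\ge n/(2r^2)\ge 4^{-r}n$. Therefore
\[
\log|\cF_{|Y}|\le\frac n2+\nu\log(1-2^{-r})\le\frac n2-8^{-r}n\,,
\]
and it remains to recall $r\le 100\psi(\eps)$.
\end{proof}

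For small families we use a union of random cubes, following~\cite{AMS}.

\begin{constr}\label{constr:sparse}
For $n^{\omega(1)}\le m\le 2^{o(n)}$ there is a complex with at least $m$ members all of whose traces on $n/2$ points have size at most $m^{1/(3-\log3)+o(1)}$.
\end{constr}

\begin{proof}
Let $s$ be the least integer with $(8/3)^s\ge 4m$, so that $s=o(n)$, and put $K=\lceil(4/3)^s\rceil$. Choose $s$-sets $G_1,\dots,G_K\subseteq[n]$ independently and uniformly, and let $\cF=\bigcup_j2^{G_j}$. There are at least $K2^{s-1}$ pairs $(j,F)$ with $F\subseteq G_j$ and $|F|\ge s/2$. Given $G_j$, such a set $F$ lies in one of the other chosen sets with probability at most $K(s/n)^{s/2}=o(1)$. By Markov's inequality, $|\cF|\ge K2^{s-2}\ge m$ holds with probability $1-o(1)$.

Fix $Y$ of size $n/2$. The variables $\xi_j=2^{|G_j\cap Y|-s}$ are independent, lie in $[0,1]$, and satisfy $\EE\xi_j\le 2^{-s}\sum_i\binom si2^{-i}=(3/4)^s$. Thus $\sum_j\EE\xi_j\le 2$ and
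\[
\PP\Bigl(\sum_j\xi_j\ge n\Bigr)\le e^{-n}\prod_j(1+2\EE\xi_j)\le e^{4-n}\,.
\]
So with probability $1-o(1)$ every such $Y$ satisfies $|\cF_{|Y}|\le n2^s=m^{1/(3-\log3)+o(1)}$.
\end{proof}

\section{Preliminaries}\label{sec:tools}

\subsection{Complexes}
When bounding traces from below it suffices to consider complexes.

\begin{lemma}[Alon~\cite{Al}, Frankl~\cite{Fr}]\label{lem:compress}
For every $\cF\subseteq 2^{[n]}$ there is a complex $\cF'\subseteq 2^{[n]}$ with $|\cF'|=|\cF|$ and $|\cF'_{|Y}|\le|\cF_{|Y}|$ for all $Y\subseteq[n]$.
\end{lemma}

The next estimate is known (cf.~\cite{BR}) and is needed only in Section~\ref{sec:small}.

\begin{fact}\label{fa:weight}
If $\cG$ is a complex and $0<z\le 1$, then $\sum_{G\in\cG}z^{|G|}\ge|\cG|^{\log(1+z)}$.
\end{fact}

\begin{proof}
Put $\gamma=\log(1+z)\in(0,1]$. We use induction on the size of the ground set, the empty ground set being trivial. If $a$ members of $\cG$ avoid a given point and $b$ members contain it, then $a\ge b$ and the sum is at least $a^\gamma+zb^\gamma$. By concavity, $(a+b)^\gamma-a^\gamma\le(2b)^\gamma-b^\gamma=zb^\gamma$.
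\end{proof}

\subsection{A thinning operator}\label{subsec:T}
Given $0<w\le 10^{-3}$, we set
\[
q=\frac1{40w}\ge 25\qquad\text{and}\qquad q'=\frac q{q-1}\,.
\]
For real functions on $2^V$, where $V$ is any finite set, the norm $\|\cdot\|_2$ always refers to $\mu_w$. The norms $\|\cdot\|_q$, $\|\cdot\|_{q/2}$, and $\|\cdot\|_{q'}$ always refer to $\mu_{1/4}$.

Let $B\subseteq V$ have law $\mu_{1/4}$, and form $A$ by keeping each point of $B$ independently with probability $4w$. Then $A$ has law $\mu_w$. We define
\[
Tf(B)=\EE[f(A)\mid B]\qquad\text{and}\qquad T^*g(A)=\EE[g(B)\mid A]\,,
\]
using the same symbols for all ground sets. These operators are adjoint in the sense that $\EE_{\mu_{1/4}}[g\,Tf]=\EE_{\mu_w}[f\,T^*g]$.

When a point $i\in V$ has been specified, we associate with a function $\varphi$ on $2^V$ three functions on $2^{V\sm\{i\}}$, namely
\[
\varphi_0(S)=\varphi(S),\qquad\varphi_1(S)=\varphi(S\cup\{i\}),\qquad\text{and}\qquad\partial_i\varphi=\varphi_1-\varphi_0\,.
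\]
Writing $\kappa=\PP(i\in B\mid i\notin A)=(1/4-w)/(1-w)$, we have
\begin{align}
(Tf)_0&=Tf_0\,, & \partial_i(Tf)&=4w\,T(\partial_if)\,,\label{eq:T}\\
(T^*g)_1&=T^*g_1\,, & (T^*g)_0&=T^*\bigl((1-\kappa)g_0+\kappa g_1\bigr)\,.\label{eq:Tstar}
\end{align}

\begin{lemma}\label{lem:hyper}
Every function $f$ on $2^V$ satisfies $\|Tf\|_q\le\|f\|_2$.
\end{lemma}

\begin{proof}
Bonami's two-point inequality~\cite{Bo} states that for real $a$, $b$ and $q\ge 2$,
\[
\Bigl(\frac{|a+b|^q+|a-b|^q}2\Bigr)^{2/q}\le a^2+(q-1)b^2\,.
\]
By convexity, the right side also bounds $(\EE|a+b\xi|^q)^{2/q}$ for every random variable $\xi\in[-1,1]$ with mean zero. If $V=\{i\}$, we can write $f(A)=a+d(\one_{i\in A}-w)$. Then $Tf(B)=a+4wd(\one_{i\in B}-1/4)$, and so
\[
\|Tf\|_q^2\le a^2+16qw^2d^2\le a^2+w(1-w)d^2=\|f\|_2^2\,.
\]
For larger $V$ we apply this in one coordinate $i$, and then use the triangle inequality and induction:
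\[
\|Tf\|_q^2\le\bigl\|(1-w)(Tf_0)^2+w(Tf_1)^2\bigr\|_{q/2}\le(1-w)\|f_0\|_2^2+w\|f_1\|_2^2=\|f\|_2^2\,.\qedhere
\]
\end{proof}

\subsection{An entropy estimate}
An \emph{up-set} on $V$ is a non-empty family $\cU\subseteq 2^V$ closed under taking supersets within $V$. We will show that up-sets are large by means of the following criterion.

\begin{lemma}\label{lem:entropy}
Let $W$ be a random member, with any distribution, of an up-set $\cU$ on~$V$. Suppose that for every $i\in V$ the inequality
\[
\PP\bigl(i\in W\bigm|W\sm\{i\}\bigr)\le 2/5
\]
fails with probability at most $\zeta$. Then $\log|\cU|\ge(1-10\zeta)|V|$.
\end{lemma}

\begin{proof}
Order $V$, write $W_{<i}$ for the part of $W$ preceding $i$, and set $p_i=\PP(i\in W\mid W_{<i})$. If $E_i$ is the event that the displayed inequality fails, then $p_i\le 2/5+\PP(E_i\mid W_{<i})$. Markov's inequality gives $\PP(p_i>1/2)\le 10\zeta$.

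Enlarge $W$ to a set $W'\in\cU$ by adding each $i\notin W$ with $p_i\le 1/2$ with probability $(1/2-p_i)/(1-p_i)$, using independent auxiliary randomness for each $i$. Given $W_{<i}$ and $W'_{<i}$, the probability of $i\in W$ is still $p_i$, so that of $i\in W'$ is $\max\{p_i,1/2\}$. The chain rule for the Shannon entropy yields
\[
\log|\cU|\ge H(W')\ge\sum_{i\in V}H\bigl(\one_{i\in W'}\bigm|W_{<i},W'_{<i}\bigr)\ge\sum_{i\in V}\PP(p_i\le 1/2)\ge(1-10\zeta)|V|\,.\qedhere
\]
\end{proof}

\section{Local estimates}\label{sec:local}

We keep the notation of \S\ref{subsec:T}. For an up-set $\cU$ on $V$ define
\[
M(\cU)=\max\bigl\{\|Tf\|_q\colon\|f\|_2=1\text{ and $f$ vanishes outside }\cU\bigr\}\,.
\]
Lemma~\ref{lem:hyper} and the test function $\mu_w(\cU)^{-1/2}\one_\cU$ show
\begin{equation}\label{eq:range}
\mu_w(\cU)^{1/2}\le M(\cU)\le 1\,.
\end{equation}
Moreover, adjointness and H\"older's inequality imply that every function $g$ satisfies
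\begin{equation}\label{eq:dual}
\|\one_\cU\,T^*g\|_2\le M(\cU)\,\|g\|_{q'}\,.
\end{equation}
The \emph{link} of $X\subseteq V$ is the up-set $\cU/X=\{S\subseteq V\sm X\colon S\cup X\in\cU\}$ on $V\sm X$.

\begin{dfn}
An up-set $\cU$ on $V$ is \emph{stable} if $M(\cU/\{i\})\le e^{2w}M(\cU)$ for all $i\in V$.
\end{dfn}

A stable up-set carries a function which varies very little in every coordinate.

\begin{lemma}\label{lem:local}
If $\cU$ is a stable up-set on $V$, then there is a function $u\ge 0$ vanishing outside $\cU$ such that $\|u\|_q=1$ and $\|\partial_iu\|_q\le\sqrt w/q$ for all $i\in V$.
\end{lemma}

\begin{proof}
Write $M=M(\cU)$ and $\beta=e^{2w}$, so that $\beta^2\le 1.005$. Let $f$ attain the maximum defining $M$. Since $|Tf|\le T|f|$, we may assume $f\ge 0$. Put
\[
u=Tf/M\,,\qquad g=u^{q-1}\,,\qquad\text{and}\qquad v=T^*g/M\,.
\]
Then $\|u\|_q=\|g\|_{q'}=1$. If $u(B)>0$, then $B$ has a subset in $\cU$, and hence $B\in\cU$. Furthermore, we have $\EE_{\mu_w}[f\,\one_\cU v]=\EE_{\mu_{1/4}}[ug]=1$, while \eqref{eq:dual} says $\|\one_\cU v\|_2\le 1$. The equality case of the Cauchy--Schwarz inequality gives
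\begin{equation}\label{eq:EL}
f=\one_\cU\,v\,.
\end{equation}

Now fix $i\in V$, and set $x=\|\partial_if\|_2$, $\cU_0=\cU\cap 2^{V\sm\{i\}}$, and $\cU_1=\cU/\{i\}$. As $\cU_0\subseteq\cU_1$, the function $\partial_if$ vanishes outside $\cU_1$. Stability means $M(\cU_1)\le\beta M$, so \eqref{eq:T} yields
\begin{equation}\label{eq:du}
\|\partial_iu\|_q\le 4w\beta x\,.
\end{equation}
It remains to estimate $x$. By \eqref{eq:EL} we have
\begin{equation}\label{eq:split}
\partial_if=\one_{\cU_1}\partial_iv+\one_{\cU_1\sm\cU_0}\,v_0\,,
\end{equation}
and we treat the two summands in turn. In both cases we use \eqref{eq:dual} for $\cU_1$, which shows that every function $\varphi$ on $2^{V\sm\{i\}}$ satisfies
\begin{equation}\label{eq:dual1}
\|\one_{\cU_1}T^*\varphi\|_2\le\beta M\|\varphi\|_{q'}\,.
\end{equation}

\begin{claim}\label{cl:soft}
We have $\|\one_{\cU_1}\partial_iv\|_2\le x/2$.
\end{claim}

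\begin{proof}
Let $\bar u=\max\{u_0,u_1\}$. From $\frac34\|u_0\|_q^q+\frac14\|u_1\|_q^q=1$ we get $\|\bar u\|_q^q\le 4$. The mean value theorem gives $|\partial_ig|\le q\,\bar u^{q-2}|\partial_iu|$. Since $\frac1{q'}=\frac{q-2}q+\frac1q$, H\"older's inequality and \eqref{eq:du} lead to
\[
\|\partial_ig\|_{q'}\le q\,\|\bar u\|_q^{q-2}\,\|\partial_iu\|_q\le 16qw\beta x=\tfrac25\beta x\,.
\]
By \eqref{eq:Tstar} we have $\partial_iv=(1-\kappa)T^*(\partial_ig)/M$. Thus \eqref{eq:dual1} bounds the norm in question by $\frac25\beta^2x\le x/2$.
\end{proof}

\begin{claim}\label{cl:hard}
We have $\|\one_{\cU_1\sm\cU_0}\,v_0\|_2^2\le 24w$.
\end{claim}

\begin{proof}
Because of $f_0=\one_{\cU_0}v_0$, the left side equals $\|\one_{\cU_1}v_0\|_2^2-\|f_0\|_2^2$. By \eqref{eq:Tstar} we have $v_0=T^*\varphi/M$, where
\[
0\le\varphi=(1-\kappa)g_0+\kappa g_1\le\frac{\frac34g_0+\frac14g_1}{1-w}\,.
\]
Jensen's inequality gives $\|\varphi\|_{q'}\le 1/(1-w)$, and \eqref{eq:dual1} yields
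\[
\|\one_{\cU_1}v_0\|_2^2\le\beta^2(1-w)^{-2}\le 1+7w\,.
\]
Next, $f_1=\one_{\cU_1}T^*g_1/M$ and $\|g_1\|_{q'}\le 4^{1/q'}\le 4$. So \eqref{eq:dual1} also shows $\|f_1\|_2\le 4\beta$. Together with $(1-w)\|f_0\|_2^2+w\|f_1\|_2^2=1$, this implies $\|f_0\|_2^2\ge 1-16\beta^2w\ge 1-17w$. The claim follows by subtraction.
\end{proof}

Inserting both claims into \eqref{eq:split}, we obtain $x\le x/2+\sqrt{24w}$. Hence $\beta x\le\beta\sqrt{96w}\le 10\sqrt w$, and \eqref{eq:du} gives $\|\partial_iu\|_q\le 40w^{3/2}=\sqrt w/q$.
\end{proof}

The gain comes from raising this estimate to the power $q$.

\begin{lemma}\label{lem:stable}
Every stable up-set $\cU$ on $V$ satisfies $\log|\cU|\ge\bigl(1-w^{1/(200w)}\bigr)|V|$.
\end{lemma}

\begin{proof}
Take $u$ from Lemma~\ref{lem:local}, and let $W$ be the random member of $\cU$ with distribution $\PP(W=B)=u(B)^q\mu_{1/4}(B)$. Fix $i\in V$ and consider
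\[
\cE=\Bigl\{S\subseteq V\sm\{i\}\colon u_0(S)<\Bigl(1-\frac1{2q}\Bigr)u_1(S)\Bigr\}\,.
\]
Outside $\cE$ we have $u_0^q\ge u_1^q/2$ by Bernoulli's inequality. Thus every possible value $S\notin\cE$ of $W\sm\{i\}$ satisfies
\[
\PP\bigl(i\in W\bigm|W\sm\{i\}=S\bigr)=\frac{u_1(S)^q}{3u_0(S)^q+u_1(S)^q}\le\frac25\,.
\]
On $\cE$ we have $u_0\le u_1\le 2q\,\partial_iu$, whence
\[
\PP\bigl(W\sm\{i\}\in\cE\bigr)=\EE_{\mu_{1/4}}\bigl[\one_\cE\bigl(\tfrac34u_0^q+\tfrac14u_1^q\bigr)\bigr]\le\bigl(2q\|\partial_iu\|_q\bigr)^q\le(4w)^{q/2}\,.
\]
So Lemma~\ref{lem:entropy} applies with $\zeta=(4w)^{1/(80w)}$. As $w\le 10^{-3}$, we have $4w\le w^{3/4}$ and $10\zeta\le 10w^{3/(320w)}\le w^{1/(200w)}$.
\end{proof}

\section{Up-sets}\label{sec:upsets}

The upper bound on the defect rests on the following statement.

\begin{theorem}\label{thm:upsets}
Let $0<w\le 10^{-3}$ and let $\cU$ be an up-set on a set $V$ of size $N$. If $\mu_w(\cU)\ge 2^{-w^2N}$, then there is a set $X\subseteq V$ with $|X|\le wN/4$ and
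\[
\log|\cU/X|\ge|V\sm X|-w^{1/(200w)}N\,.
\]
\end{theorem}

Before proving it, we explain how it is applied.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:upsets}]
It suffices to treat $\eps\le\eps_0$. Indeed, for $\eps>\eps_0$ we have $\Delta(n,\eps_0)\le\Delta(n,\eps)\le n/2$ and $1\le\psi(\eps)\le\psi(\eps_0)$, so this range only affects the constants. For $2/n\le\eps\le\eps_0$ the lower bound on $\Delta(n,\eps)$ is Construction~\ref{constr:dense}.

For the upper bound put $\lambda=\eps n\ge 2$ and let $\cF\subseteq 2^{[n]}$ have at least $2^{n-\lambda}$ members. By Lemma~\ref{lem:compress} we may assume that $\cF$ is a complex. Define
\[
b=\lceil\sqrt\eps\,n\rceil\,,\qquad N=n/2+b\,,\qquad\text{and}\qquad w=4b/N\,.
\]
Then $n/2\le N\le n$ and $w\le 16\sqrt\eps\le 10^{-3}$.

Let $d_j$ be the proportion of the $j$-subsets of $[n]$ that belong to $\cF$. Since $\cF$ is a complex, $d_j$ is non-increasing in $j$. Hoeffding's inequality therefore gives
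\[
2^{-\lambda}\le\mu_{1/2}(\cF)\le e^{-2b^2/n}+d_{n/2-b}\le e^{-2\lambda}+d_{n/2-b}\,,
\]
so that $d_{n/2-b}\ge 2^{-\lambda-1}$. By averaging, there is an $N$-set $V\subseteq[n]$ such that at least this proportion of the $(n/2-b)$-subsets of $V$ lies in $\cF$. The up-set
\[
\cU=\{A\subseteq V\colon V\sm A\in\cF\}
\]
then has density at least $2^{-\lambda-1}$ in layer $2b$, and hence in all higher layers. Chebyshev's inequality shows $\PP(\Bin(N,w)<2b)\le 1/b\le 1/2$. As $w^2N=16b^2/N\ge 16\lambda$, we conclude
\[
\mu_w(\cU)\ge 2^{-\lambda-2}\ge 2^{-w^2N}\,.
\]

Let $X$ be given by Theorem~\ref{thm:upsets} and set $Z=V\sm X$. We have $|X|\le b$ and thus $|Z|\ge n/2$. Every $S\in\cU/X$ satisfies $Z\sm S\in\cF$, whence $|\cF_{|Z}|\ge|\cU/X|$. Deleting a point at most halves the size of a trace. Consequently, any $Y\subseteq Z$ of size $n/2$ satisfies
\[
\log|\cF_{|Y}|\ge n/2-w^{1/(200w)}n\,.
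\]
Finally, $w\le 16\sqrt\eps$ and $\eps\le\eps_0$ imply $\log(1/w)\ge\frac14\log(2/\eps)$. Therefore $w^{1/(200w)}\le 2^{-\psi(\eps)/12800}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upsets}]
Choose $X\subseteq V$ so that $e^{-2w|X|}M(\cU/X)$ is as large as possible. Comparing $X$ with the empty set and using \eqref{eq:range}, we find
\[
e^{-2w|X|}\ge e^{-2w|X|}M(\cU/X)\ge M(\cU)\ge 2^{-w^2N/2}\,,
\]
which gives $|X|\le wN/4$. Comparing $X$ with the sets $X\cup\{i\}$, we see that $\cU/X$ is stable. Now Lemma~\ref{lem:stable} yields the desired bound.
\end{proof}

\section{Small families}\label{sec:small}

To prove Theorem~\ref{thm:small} we split a complex into pieces, each of which essentially lives on $n/2$ points. The splitting follows the pattern of the Kleitman--Winston algorithm~\cite{KW}, and at each step it branches on a point of minimum degree.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
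In view of Construction~\ref{constr:sparse}, only the lower bound remains. By Lemma~\ref{lem:compress} it suffices to consider a complex $\cF$ with exactly $m$ members. Let $\tau$ be the largest size of a trace of $\cF$ on $n/2$ points, and put $\vartheta=2(\log m)/n=o(1)$. Every member of $\cF$ has size at most $\log m$.

We maintain a list of triples $(A,U,\cG)$, where $A$ and $U$ are disjoint subsets of $[n]$ and $\cG\subseteq\cF\cap 2^U$ is a non-empty complex, such that
\begin{itemize}
\item the families $\{A\cup G\colon G\in\cG\}$ partition $\cF$,
\item and every triple satisfies $|\cG|\le\vartheta^{|A|}m$.
\end{itemize}
Initially the list consists of $(\varnothing,[n],\cF)$. If a triple has $|U|>n/2$, then by averaging some $i\in U$ belongs to at most $\vartheta|\cG|$ members of $\cG$. We replace this triple by
\[
\bigl(A,\,U\sm\{i\},\,\{G\in\cG\colon i\notin G\}\bigr)\quad\text{and}\quad\bigl(A\cup\{i\},\,U\sm\{i\},\,\{G\sm\{i\}\colon i\in G\in\cG\}\bigr),
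\]
omitting the second one if its complex is empty. Both properties are preserved. When the process stops, every triple has $|U|=n/2$, and hence
\[
|\cG|\le\tau\qquad\text{and}\qquad|A|\le\frac{\log m}{\log(1/\vartheta)}=o(\log m)\,.
\]

Set $z=(1-\vartheta)/2$ and $\gamma=\log(1+z)=\log 3-1-o(1)$. A uniformly random set of $n/2$ points contains a given $F\in\cF$ with probability at least $z^{|F|}$. Summing over the final list and using Fact~\ref{fa:weight}, we obtain
\[
\tau\ge\sum_{F\in\cF}z^{|F|}\ge\sum_{(A,U,\cG)}z^{|A|}|\cG|^\gamma\ge m^{-o(1)}\tau^{\gamma-1}\sum_{(A,U,\cG)}|\cG|=m^{1-o(1)}\tau^{\gamma-1}\,.
\]
Thus $\tau\ge m^{1/(2-\gamma)-o(1)}=m^{1/(3-\log3)-o(1)}$.
\end{proof}

\end{document}
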